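\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\nor{|\mspace{-3mu}|\mspace{-3mu}|}
\def\eps{\varepsilon}
\def\dif{{\mathrm d}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\mI{{\mathbb I}}
\def\sF{{\mathscr F}}
\def\sS{{\mathscr S}}
\def\sL{{\mathscr L}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\allowdisplaybreaks

\begin{document}

\title[Infinite systems of SDEs with measurable drift]
{Strong well-posedness and Euler approximation for infinite systems of SDEs with measurable drift}
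\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We extend the Zvonkin--Veretennikov theorem to countably infinite systems of stochastic differential equations. The drift of each coordinate is an absolutely convergent sum of bounded Borel functions of at most $m$ coordinates. The diffusion coefficient is Lipschitz, may depend on the past of all coordinates, and has to be non-degenerate only on each interacting group. We prove strong existence and pathwise uniqueness for every initial condition, and we show that the Euler scheme has strong order $\frac12-\delta$ for every $\delta>0$, with constants independent of the number of equations. Without a bound on $m$, even uniqueness in law can fail.

\tableofcontents

\section{Introduction}
Let $I$ be a finite or countable set and $T>0$. We study the system of stochastic differential equations (SDEs)
\begin{align}\label{SDE}
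\dif X^i_t=b^i(t,X_t)\dif t+\sigma^i(t,X)\dif W_t,\quad X^i_0=\xi^i,\quad i\in I,
\end{align}
where $b^i:[0,T]\times\mR^I\to\mR$ and $\sigma^i:[0,T]\times C([0,T])^I\to\ell^2$ are Borel functions. Here $W=(W^k)_{k\ge1}$ is a sequence of independent Brownian motions on a stochastic basis $(\Omega,\sF,\mP;(\sF_t)_{t\ge0})$, and $\xi$ is an $\sF_0$-measurable element of $\mR^I$. The basic case is a lattice system: $I=\mZ^d$, each site has its own Brownian motion, and $b^i$ is a bounded function of the coordinates near $i$.

For finitely many equations with a uniformly elliptic Lipschitz coefficient $\sigma(t,X_t)$, the theorem of Zvonkin \cite{Zv} and Veretennikov \cite{Ve} gives a unique strong solution for every bounded measurable drift. It was extended to $L^q_tL^p_x$ drifts in \cite{KR,XXZZ}, and to path-by-path uniqueness by Davie \cite{Da}. Hess-Childs and Rowan \cite{HCR} recently showed that it fails for drifts of any negative H\"older regularity. For bounded measurable drift the Euler scheme has strong order $\frac12$ up to an arbitrarily small loss, see \cite{DG,DGL,LL}. The constants in these results depend on the dimension.

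Infinite systems with regular drift are classical, see \cite{DR78,SS}. For irregular drift, Dai Pra and Roelly \cite{DPR} and Dereudre and Roelly \cite{DR17} constructed shift invariant weak solutions on $\mZ^d$, by cluster expansion and by specific entropy respectively. These are existence results. Da Prato, Flandoli, Priola and R\"ockner \cite{DFPR} proved a version of Veretennikov's theorem for evolution equations in a Hilbert space, for almost every initial condition; see \cite{ABGS} for recent progress on H\"older drifts. That theory needs a smoothing linear part, and the measurable drifts of \cite{DFPR} satisfy $\sum_i|b^i|^2<\infty$. Neither property holds for a homogeneous lattice system. In particular, Girsanov's theorem does not remove its drift. To our knowledge, it has remained open whether such a system with bounded measurable drift has a strong solution and whether it is pathwise unique, even for additive noise and nearest neighbour interaction.

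We answer both questions in the affirmative. Fix $m\ge1$, $\kappa\ge1$, and a family $\sS$ of nonempty subsets of $I$, each with at most $m$ elements. Write $x^S:=(x^j)_{j\in S}$. Our assumptions are as follows.

\medskip\noindent{\bf (H$_b$)} There are Borel functions $b^i_S:[0,T]\times\mR^S\to\mR$ such that
$$
b^i(t,x)=\sum_{S\in\sS}b^i_S(t,x^S),\qquad \sup_{i\in I}\sum_{S\in\sS}\|b^i_S\|_\infty\le\kappa .
$$
{\bf (H$^1_\sigma$)} For all $t,x$, all $i\in I$, $S\in\sS$ and $z\in\mR^S$,
$$
|\sigma^i(t,x)|\le\kappa,\qquad \Big|\sum_{j\in S}z_j\sigma^j(t,x)\Big|^2\ge\kappa^{-1}|z|^2 .
$$
{\bf (H$^2_\sigma$)} There are $\lambda_{ij}\ge0$ with $\sum_j\lambda_{ij}\le1$ such that for all $i,s,t,x,y$,
$$
|\sigma^i(t,x)-\sigma^i(s,y)|^2\le\kappa^2\Big(|t-s|+\sum_{j\in I}\lambda_{ij}\sup_{r\le T}|x^j_{r\wedge t}-y^j_{r\wedge s}|^2\Big).
$$

A solution is a family of continuous adapted processes satisfying \eqref{SDE}. No condition is imposed on its growth in $i$, nor on the moments of $\xi$.

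\begin{theorem}\label{Main1}
Assume {\bf (H$_b$)}, {\bf (H$^1_\sigma$)} and {\bf (H$^2_\sigma$)}. On any stochastic basis and for any $\xi$, system \eqref{SDE} has exactly one solution $X$. It is adapted to the augmented filtration generated by $(\xi,W)$, and its law is determined by the law of $\xi$.
\end{theorem}

For $h\in(0,\frac12]$ let $\pi_h(t):=h\lfloor t/h\rfloor$, and define the Euler scheme by
\begin{align}\label{Euler}
\dif X^{h,i}_t=b^i(t,X^h_{\pi_h(t)})\dif t+\sigma^i(\pi_h(t),X^h)\dif W_t,\quad X^h_0=\xi .
\end{align}

\begin{theorem}\label{Main2}
Under the same assumptions, for every $p\ge1$ there is a constant $C$, depending only on $m,\kappa,T,p$, such that for all $h\in(0,\frac12]$,
$$
\sup_{i\in I}\Big\|\sup_{t\le T}|X^{h,i}_t-X^i_t|\Big\|_{L^p(\Omega)}\le C\sqrt h\,\exp\big(C\sqrt{\ln h^{-1}}\big).
$$
In particular, the error is $O(h^{1/2-\delta})$ for every $\delta>0$, uniformly in $I$.
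\end{theorem}

\begin{remark}
Theorem \ref{Main1} appears to be new for finite $I$ as well, in two respects. The full diffusion matrix may be degenerate, and $\sigma$ may depend on the past, for instance on a running maximum. For delay equations with singular drift, \cite{Ba} takes a diffusion coefficient that depends on the present state only. Random coefficients are treated in \cite{Zhao} under H\"older continuity and Malliavin differentiability.
\end{remark}

Mean-field systems also satisfy our assumptions, uniformly in the number of particles. Consider the McKean--Vlasov equation in $\mR^d$
\begin{align}\label{MV}
\dif X_t=\int_{\mR^d}\hat b(t,X_t,y)\mu_t(\dif y)\dif t+\sigma(X_t,\mu_t)\dif W_t+\sigma_0(X_t,\mu_t)\dif B_t,\quad X_0=\xi,
\end{align}
where now $W$ and $B$ are independent $d$-dimensional Brownian motions and $\mu_t$ is the law of $X_t$ given $B$. A strong solution is one adapted to the filtration generated by $(\xi,W,B)$. Let $(\xi^i,W^i)_{i\ge1}$ be independent copies of $(\xi^1,W^1):=(\xi,W)$, independent of $B$. The particle system $(X^{N,i})_{i\le N}$ is obtained by driving \eqref{MV} with $(\xi^i,W^i,B)$ and replacing $\mu_t$ by $\frac1N\sum_j\delta_{X^{N,j}_t}$. Let $X^{N,h,i}$ be its Euler scheme.

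\begin{corollary}\label{Main3}
Let $\hat b$ be bounded and Borel. Let $(\sigma,\sigma_0)(x,\mu)=F\big(x,\int\psi(x,y)\mu(\dif y)\big)$ with $F,\psi$ bounded and Lipschitz, and let $\sigma\sigma^*$ be uniformly positive definite. Then \eqref{MV} has exactly one strong solution $X$. For all $p\ge1$ and $\delta>0$ there is $C$, independent of $N$ and $h$, such that
$$
\Big\|\sup_{t\le T}|X^{N,h,1}_t-X_t|\Big\|_{L^p(\Omega)}\le C\big(N^{-\frac12+\delta}+h^{\frac12-\delta}\big).
$$
\end{corollary}

\begin{remark}
For bounded kernels, Hao, R\"ockner and Zhang \cite{HRZ} proved the strong rate $N^{-1/2}$ in continuous time when $\sigma_0=0$ and $\sigma$ does not depend on $\mu$. Zhang \cite{Zh} proved convergence of the discrete particle system when first $N\to\infty$ and then $h\to0$. Rates in $h$ with discontinuous drift were obtained for particular one-dimensional models in \cite{BJ,LRS}. Hammersley, \v{S}i\v{s}ka and Szpruch \cite{HSS} proved weak existence with common noise and measurable kernels, and uniqueness in law when $\sigma$ and $\sigma_0$ do not depend on $\mu$.
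\end{remark}

Our starting point is the method by which Cheng, Hao and R\"ockner \cite{CHR} proved an averaging principle for singular drifts. A Zvonkin corrector reduces the comparison of two solutions to an additive functional. That functional is then estimated by freezing over short time windows, with the time regularity of a semigroup taking the place of continuity of the integrand, an idea that goes back to \cite{DG}. In \cite{CHR} there is one corrector for the whole equation and one window length.

For \eqref{SDE} we have no estimates for a corrector of the whole equation. We therefore build a corrector for each term $f=b^i_S$ separately, and we do the freezing inside the corrector, at all time scales at once. The block $X^S$ is not Markov: the rest of the system enters through its drift and through its diffusion matrix $a_v$. To predict $f(r,X^S_r)$ from time $v=r-\theta$, we replace the unknown future of $a$ by its past over a window of the same length. This gives the random corrector
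$$
U_v(x)=\int_v^tP^{A_{v,r}}f(r,\cdot)(x)\dif r,\qquad A_{v,r}=\int_{v-\theta}^va_w\dif w,
$$
where $P^A$ is Gaussian convolution with covariance $A$. The integrated difference of the drifts of two solutions is averaged over the same window.

Suppose that two solutions are at distance $\eps$ in $L^p(\Omega)$. About $L=\ln\eps^{-1}$ dyadic scales matter, and each produces a freezing error of order $\eps$ per unit time. Since $f$ is bounded, a square function estimate reduces the sum of these errors from $L\eps$ to $\sqrt L\,\eps$. The resulting inequality (Proposition \ref{Key}) involves only $L^p(\Omega)$ norms with the same exponent $p$ on both sides. It can therefore be summed over $S$, and no stochastic Gronwall lemma is needed. Freezing the coefficients of a non-Markov It\^o process over a short window is also the idea of Fournier and Printems \cite{FP}. Closing a critical moment estimate with a logarithmic loss is familiar from stochastic sewing, see \cite{Le,ABLM}.

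We give two examples. The claims \eqref{FV} and \eqref{NU} are proved in the Appendix.

\begin{example}\label{Ex1}
Let $g:\mR^2\to\mR$ be bounded and Borel, and consider
$$
\dif X^i_t=\sum_{j:|j-i|=1}g(X^i_t,X^j_t)\dif t+\dif W^i_t,\quad i\in\mZ^d .
$$
Theorems \ref{Main1} and \ref{Main2} apply with $\sS$ the set of edges. They still apply if there are only two Brownian motions, one shared by the even sites and one by the odd sites. If $X^{(R)}$ is the solution with the drift switched off at the sites $|i|>R$, then
\begin{align}\label{FV}
\Big\|\sup_{t\le T}|X^{(R),0}_t-X^0_t|\Big\|_{L^p(\Omega)}\le Ce^{-R}.
\end{align}
\end{example}

\begin{example}\label{Ex2}
Let $I$ be the disjoint union of sets $I_k$, $k\ge1$, with $|I_k|=16^k$. Let $\phi:=1_{[0,\infty)}-1_{(-\infty,0)}$, let the $W^i$ be independent, and consider
$$
\dif X^i_t=\phi\Big(\frac1{|I_{k+1}|}\sum_{j\in I_{k+1}}X^j_t\Big)\dif t+\dif W^i_t,\quad X^i_0=0,\quad i\in I_k .
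$$
Each drift depends on finitely many coordinates, and all our assumptions hold except for the bound $|S|\le m$. However,
\begin{align}\label{NU}
\text{uniqueness in law fails for this system.}
\end{align}
\end{example}

\begin{remark}
We do not treat unbounded drifts, and we do not know whether the factor $\exp(C\sqrt{\ln h^{-1}})$ in Theorem \ref{Main2} can be removed.
\end{remark}

{\bf Structure of the paper.}

Section \ref{S2} contains two inequalities for increasing processes, a scale invariant Krylov estimate, and estimates for the heat equation. In Section \ref{S3} we study additive functionals of finite-dimensional It\^o processes, without any Markov property. Section \ref{S4} turns these estimates into a stability theorem for \eqref{SDE}. The main results are deduced from it in Section \ref{S5}.

\medskip
{\bf Notations.}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\mE_s$ for $\mE[\,\cdot\,|\sF_s]$. For a deterministic function, $\|f\|_\infty$ is its supremum norm and $f_r:=f(r,\cdot)$. Euclidean, $\ell^2$ and Hilbert--Schmidt norms are all denoted by $|\cdot|$, and $A:B:=\operatorname{tr}(AB^*)$. The relation $\lesssim$ is inequality up to a constant, whose dependence is specified in each section.

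\section{Preliminaries}\label{S2}
In Sections \ref{S2} and \ref{S3} we fix $n\ge1$ and $K\ge2$. Constants depend only on $n,K,T$ and the exponents $p,q$. We write $J=[s,t]\subset[0,T]$ and $\tau=t-s$.

Let $\cA$ be the set of symmetric $n\times n$ matrices $a$ with $K^{-1}\mI\le a\le K\mI$. An $\mR^n$-valued It\^o process $\dif\zeta_v=\beta_v\dif v+\sigma_v\dif W_v$ is called {\em admissible} if $|\beta_v|\le K$ and $a_v:=\sigma_v\sigma_v^*\in\cA$ for all $v$.

\subsection{Increasing processes and Krylov's estimate}
For a progressively measurable process $\psi\ge0$, set
$$
[\psi]_J:=\sup_{w\in J}\Big\|\mE_w\int_w^t\psi_v\dif v\Big\|_{L^\infty(\Omega)} .
$$
The next lemma is a form of the Garsia--Neveu and Fefferman inequalities.

\begin{lemma}\label{GF}
Let $p\ge2$. If $H\ge0$ is continuous, adapted and nondecreasing, and $\Gamma\ge0$ is progressively measurable, then
\begin{align}
\Big\|\int_JH_v\psi_v\dif v\Big\|_p&\le p\,[\psi]_J\|H_t\|_p,\label{Gar}\\
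\Big\|\int_J\Gamma_v\psi_v\dif v\Big\|_p&\le\big(2p\,\tau\,[\psi^2]_J\big)^{1/2}\sup_{v\in J}\|\Gamma_v\|_p.\label{Fef}
\end{align}
\end{lemma}
\begin{proof}
By truncation we may take all processes bounded. Let $Q_v:=\int_s^vH_r\psi_r\dif r$. Approximating $H$ by adapted step processes and summing by parts gives $\mE_w(Q_t-Q_w)\le[\psi]_J\mE_wH_t$. Hence
$$
\mE Q_t^p=p\,\mE\int_J(Q_t-Q_w)\dif (Q_w^{p-1})\le p\,[\psi]_J\,\mE[H_tQ_t^{p-1}],
$$
and \eqref{Gar} follows from H\"older's inequality. Now take $H_v:=(\int_s^v\Gamma_r^2\dif r)^{1/2}$. By the Cauchy--Schwarz inequality,
$$
\Big(\int_J\Gamma\psi\,\dif v\Big)^2\le\int_J\frac{\Gamma^2}{H}\dif v\int_JH\psi^2\dif v=2H_t\int_JH\psi^2\dif v,
$$
where $0/0:=0$. By \eqref{Gar}, the right side has $L^{p/2}$ norm at most $2p[\psi^2]_J\|H_t\|_p^2$. Minkowski's inequality now gives \eqref{Fef}.
\end{proof}

For a Borel function $g$ on $J\times\mR^n$ we use the localized norm at scale $\sqrt\tau$,
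$$
\nor g\nor_{q,J}:=\sup_{z\in\mR^n}\Big(\tau^{-1-\frac n2}\int_J\int_{|x-z|\le\sqrt\tau}|g(v,x)|^q\dif x\dif v\Big)^{1/q}.
$$

\begin{lemma}\label{Kry}
If $\zeta$ is admissible, $\tau\le1$ and $g\ge0$, then $[g(\cdot,\zeta_\cdot)]_J\lesssim\tau\nor g\nor_{2n+2,J}$.
\end{lemma}
\begin{proof}
Brownian scaling multiplies the drift by $\sqrt\tau\le1$, so we may take $J=[0,1]$. Krylov's estimate for It\^o processes with bounded drift and bounded, uniformly elliptic diffusion matrix \cite[Chapter 2, \S\S2--3]{Kr80} states that
$$
\mE_w\int_w^1|\varphi(v,\zeta_v)|\dif v\lesssim\|\varphi\|_{L^{n+1}([0,1]\times\mR^n)}
$$
for every Borel $\varphi$. Cover $\mR^n$ by the unit balls $B_z$, $z\in n^{-1/2}\mZ^n$. Given $\sF_w$, the probability that $\zeta$ visits $B_z$ during $[w,1]$ is at most $C\exp(-|z-\zeta_w|^2/C)$. By the Cauchy--Schwarz inequality and Krylov's estimate for $\varphi=g^21_{B_z}$,
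$$
\mE_w\int_w^1(g1_{B_z})(v,\zeta_v)\dif v\lesssim\nor g\nor_{2n+2,J}\exp\big(-|z-\zeta_w|^2/(2C)\big).
$$
It remains to sum over $z$.
\end{proof}

\subsection{Heat equation with frozen coefficients}
Let $P^A$ denote convolution with the centred Gaussian law of covariance $A$, and let $P_\theta:=P^{\theta\mI}$. The derivative of $A\mapsto P^A\varphi$ in the direction $E$ is $\frac12E:\nabla^2P^A\varphi$. Consequently, for $A,A'\ge K^{-1}\theta\mI$ and $0\le l\le3$,
\begin{align}\label{Gau}
\|\nabla^lP^A\varphi\|_\infty\lesssim\theta^{-\frac l2}\|\varphi\|_\infty,\qquad
\|\nabla^l(P^A-P^{A'})\varphi\|_\infty\lesssim|A-A'|\,\theta^{-1-\frac l2}\|\varphi\|_\infty .
\end{align}
For $f\in C_0^\infty(\mR^{1+n})$ and $a\in\cA$, define
$$
u(v,x;a):=\int_v^tP^{(r-v)a}f_r(x)\dif r,\quad v\in J.
$$
This is the Zvonkin corrector for a constant matrix: $\partial_vu+\frac12a:\nabla^2u+f=0$ and $u(t)=0$. Estimate \eqref{c2} below is a variant of Krylov's parabolic Littlewood--Paley inequality \cite{Kr94}.

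\begin{lemma}\label{Heat}
Let $\tau\le1$ and $\|f\|_\infty\le1$. There are nonnegative Borel functions $G(v,x)$ and $c_{v,r}(x)$, $s\le v<r\le t$, such that $c_{v,r}\lesssim1$, $\nor G\nor_{q,J}\lesssim1$ for each $q<\infty$, and the following hold.

{\rm (i)} For all $a\in\cA$ and $x,y\in\mR^n$,
\begin{align}\label{G1}
|\nabla^2u(v,x;a)|\le G(v,x),\quad|\nabla u(v,x;a)-\nabla u(v,y;a)|\le|x-y|\big(G(v,x)+G(v,y)\big).
\end{align}

{\rm (ii)} For $\theta=r-v$, $A\in\theta\cA$, $l=1,2,3$ and $|y-x|\le K\sqrt\theta$,
\begin{align}\label{c1}
|\nabla^lP^Af_r(y)|\le\theta^{-l/2}c_{v,r}(x).
\end{align}

{\rm (iii)} For all $v$ and $x$,
\begin{align}\label{c2}
\int_v^tc_{v,r}(x)^2\frac{\dif r}{r-v}\le G(v,x)^2 .
\end{align}
\end{lemma}
\begin{proof}
The statement is invariant under parabolic scaling, so let $J=[0,1]$. In this proof $L^q$ means $L^q([0,1]\times\mR^n)$, functions are extended by zero to other times, and we may assume $q>n^2+2$.

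Let $G_1:=\sup_{a\in\cA}|\nabla^2u(\cdot;a)|$. Maximal regularity for the heat equation \cite[Chapter 4]{Kr08} gives $\|\nabla^2u(\cdot;a)\|_{L^q}\lesssim\|f\|_{L^q}$, uniformly in $a\in\cA$. The derivative of $u$ with respect to $a$ in the direction $E$ solves the same equation with source $\frac12E:\nabla^2u$. Hence also $\|\nabla_a\nabla^2u(\cdot;a)\|_{L^q}\lesssim\|f\|_{L^q}$. By Sobolev's embedding on the convex body $\cA$,
$$
\|G_1\|_{L^q}^q\lesssim\int_\cA\Big(\|\nabla^2u(\cdot;a)\|_{L^q}^q+\|\nabla_a\nabla^2u(\cdot;a)\|_{L^q}^q\Big)\dif a\lesssim\|f\|_{L^q}^q .
$$

Next let $\gamma:=1/(8K)$ and $g_k(r,x):=2^{-k}|\nabla P_{\gamma4^{-k}}f_r(x)|\lesssim1$ for $k\ge0$. Suppose that $\theta\in(4^{-k-1},4^{-k}]$ and $A\in\theta\cA$. Then $A':=A-\gamma4^{-k}\mI$ lies between $\gamma4^{-k}\mI$ and $K4^{-k}\mI$, and
$$
\nabla^lP^Af_r=\nabla^{l-1}P^{A'}\big(\nabla P_{\gamma4^{-k}}f_r\big).
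$$
The kernel of $\nabla^{l-1}P^{A'}$, translated by at most $K2^{-k}$, is bounded by $C2^{k(l-1)}$ times the kernel of $P_{2K4^{-k}}$. So \eqref{c1} holds with
$$
c_{v,r}:=CP_{2K4^{-k}}g_k(r,\cdot)\lesssim1 .
$$
Let $G_2^2$ be the left side of \eqref{c2}. By Jensen's inequality,
$$
G_2(v,x)^2\lesssim\sum_{k\ge0}4^k\int_v^{v+4^{-k}}P_{2K4^{-k}}\big(g_k(r,\cdot)^2\big)(x)\dif r .
$$
Let $M_v$ and $M_x$ be the Hardy--Littlewood maximal operators in time and in space. For $\varphi\ge0$ it follows that
$$
\iint G_2^2\,\varphi\lesssim\iint\Big(\sum_kg_k^2\Big)M_vM_x\varphi\lesssim\|f\|_{L^q}^2\|\varphi\|_{L^{q/(q-2)}} .
$$
Here we used the maximal theorem and the Littlewood--Paley inequality $\|(\sum_kg_k^2)^{1/2}\|_{L^q}\lesssim\|f\|_{L^q}$, valid for dyadic dilates of a Schwartz kernel of mean zero \cite[Theorem 6.1.2]{Gr}. By duality, $\|G_2\|_{L^q}\lesssim\|f\|_{L^q}$.

Both $G_1$ and $G_2$ are subadditive in $f$. If $f$ vanishes for $|x-z|\le2$, then Gaussian tail bounds give $G_1+G_2\lesssim\|f\|_\infty$ for $|x-z|\le1$. Splitting $f$ by a smooth cutoff around $z$, we get $\nor G_1\nor_{q,J}+\nor G_2\nor_{q,J}\lesssim1$.

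Finally, let $\cM$ be the maximal operator in $x$ over balls of radius less than one. For $\varphi\in C_b^\infty$ and all $x,y$ one has, by \cite[Lemma 2.1]{XXZZ} and continuity,
$$
|\varphi(x)-\varphi(y)|\lesssim|x-y|\big(\cM|\nabla\varphi|(x)+\cM|\nabla\varphi|(y)+\|\varphi\|_\infty\big).
$$
Since $\|\nabla u\|_\infty\lesssim1$ and $\nor\cM G_1\nor_{q,J}\lesssim\nor G_1\nor_{q,J}$, the function $G:=G_2+C(G_1+\cM G_1+1)$ has all the required properties.
\end{proof}

Considering the cases $|x-y|\le\sqrt\theta$ and $|x-y|>\sqrt\theta$ separately, we deduce from \eqref{c1} that for $l=1,2$ and all $x,y$,
\begin{align}\label{c3}
|\nabla^lP^Af_r(x)-\nabla^lP^Af_r(y)|\le|x-y|\,\theta^{-\frac{l+1}2}\big(c_{v,r}(x)+c_{v,r}(y)\big).
\end{align}

\section{Analysis of additive functionals}\label{S3}

\subsection{Freezing over a moving window}
Let $\zeta$ be admissible on $J$, and redefine $a_w:=a_s$ for $w<s$. For $s\le v<r\le t$ set
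$$
\theta:=r-v,\qquad A_{v,r}:=\int_{v-\theta}^va_w\dif w\in\theta\cA,\qquad\alpha_{v,r}:=a_v-a_{v-\theta},
$$
and let $A_{r,r}:=0$. Both $A_{v,r}$ and $\alpha_{v,r}$ are $\sF_v$-measurable.

\begin{lemma}\label{Ito}
For $\varphi\in C_b^\infty(\mR^n)$ and fixed $r$, as a process in $v\in[s,r]$,
\begin{align}\label{IF}
\dif\big(P^{A_{v,r}}\varphi(\zeta_v)\big)=\nabla P^{A_{v,r}}\varphi(\zeta_v)\cdot\dif\zeta_v+\alpha_{v,r}:\nabla^2P^{A_{v,r}}\varphi(\zeta_v)\dif v .
\end{align}
\end{lemma}
\begin{proof}
The process $v\mapsto A_{v,r}=\int_{2v-r}^va_w\dif w$ is adapted and Lipschitz, with derivative $a_v-2a_{v-\theta}$. In It\^o's formula for $(A,x)\mapsto P^A\varphi(x)$, the coefficient of $\nabla^2P^A\varphi$ is therefore $\frac12(a_v-2a_{v-\theta})+\frac12a_v=\alpha_{v,r}$. All integrands are bounded, so the identity extends to $v=r$.
\end{proof}

We prove each estimate below for $f\in C_0^\infty(\mR^{1+n})$ with $\|f\|_\infty\le1$. Then the stochastic Fubini theorem applies. The Borel case follows by approximation. Indeed, the left side of each estimate is continuous in $f\in L^p(\nu)$ for a finite measure $\nu$, namely a sum of occupation measures and, in Lemma \ref{Mol}, a Gaussian convolution of one of them.

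\subsection{Comparison of two It\^o processes}
The following is the main estimate of the paper.

\begin{proposition}\label{Key}
Let $p\ge4$ and $\tau\le1$. Let $\zeta$ and $\eta$ be admissible, with coefficients $(\beta,\sigma)$ and $(\tilde\beta,\tilde\sigma)$, and assume that $a=\sigma\sigma^*$ satisfies
\begin{align}\label{Reg}
\mE_w|a_v-a_w|^2\le K(v-w),\quad s\le w\le v\le t .
\end{align}
Set $Z_v:=\sup_{s\le w\le v}|\zeta_w-\eta_w|$, $D_v:=\int_s^v(\beta_w-\tilde\beta_w)\dif w$, and
$$
\varpi(\theta):=\sup_{v,w\in J,\,|v-w|\le\theta}\|D_v-D_w\|_p,\qquad\cN:=\Big(\int_0^\tau\frac{\varpi(\theta)^2}{\theta^2}\dif\theta\Big)^{1/2}.
$$
Then for every Borel $f$ with $\|f\|_\infty\le1$ and every $L\ge1$,
\begin{align*}
\Big\|\int_J\big(f_r(\zeta_r)-f_r(\eta_r)\big)\dif r\Big\|_p\lesssim(\sqrt\tau+\tau\sqrt L)\|Z_t\|_p+\tau\Big(\sup_{v\in J}\|\sigma_v-\tilde\sigma_v\|_p+\cN+e^{-L}\Big).
\end{align*}
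\end{proposition}
\begin{proof}
In Step 1 we decompose the functional. Step 2 concerns the random corrector, and Steps 3 and 4 estimate the terms of the decomposition.

{\bf (Step 1)} Put $D_w:=0$ for $w<s$, and define
$$
\bar D_{v,r}:=\frac1\theta\int_{v-\theta}^vD_w\dif w,\quad\Delta_{v,r}:=D_v-\bar D_{v,r},\quad R_{v,r}:=\partial_v\bar D_{v,r}=\frac{D_v-2D_{v-\theta}+\bar D_{v,r}}{\theta}.
$$
Then $|\Delta_{v,r}|\le K\theta$, $|R_{v,r}|\le3K$, $\|\Delta_{v,r}\|_p\le\varpi(\theta)$ and $\|R_{v,r}\|_p\le2\varpi(\theta)/\theta$. By Minkowski's inequality,
\begin{align}\label{Gam}
\Gamma_v:=\Big(\int_v^t\big(\theta^{-1}|\Delta_{v,r}|+|R_{v,r}|\big)^2\dif r\Big)^{1/2}\quad\text{satisfies}\quad\|\Gamma_v\|_p\le3\cN .
\end{align}
For fixed $r$ let $\hat\eta:=\eta_v+\Delta_{v,r}$. This process equals $\eta_s$ at $v=s$, tends to $\eta_r$ as $v\uparrow r$, and satisfies
$$
\dif\hat\eta=(\beta_v-R_{v,r})\dif v+\tilde\sigma_v\dif W_v .
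$$
Write $\Phi=\Phi_{v,r}:=P^{A_{v,r}}f_r$, $\sL:=\beta_v\cdot\nabla+\alpha_{v,r}:\nabla^2$ and $\tilde a:=\tilde\sigma\tilde\sigma^*$. By \eqref{IF}, the drift of $\Phi(\zeta_v)$ is $\sL\Phi(\zeta_v)$. By the same computation, the drift of $\Phi(\hat\eta)$ is
$$
\sL\Phi(\hat\eta)-R_{v,r}\cdot\nabla\Phi(\hat\eta)-\tfrac12(a_v-\tilde a_v):\nabla^2\Phi(\hat\eta).
$$
We subtract the two formulas, integrate over $r\in J$, and exchange the order of integration. This gives
\begin{align}\label{Dec}
\begin{split}
\int_J\big(f_r(\zeta_r)-f_r(\eta_r)\big)\dif r={}&\int_J\big(\Phi_{s,r}(\zeta_s)-\Phi_{s,r}(\eta_s)\big)\dif r\\
&+\int_JV^0_v\dif W_v+\int_J(V^1_v+V^2_v+V^3_v)\dif v,
\end{split}
\end{align}
where
\begin{align*}
V^0_v&:=\int_v^t\big(\sigma_v^*\nabla\Phi(\zeta_v)-\tilde\sigma_v^*\nabla\Phi(\hat\eta)\big)\dif r,\\
V^1_v&:=\frac12(a_v-\tilde a_v):\int_v^t\nabla^2\Phi(\hat\eta)\dif r,\\
V^2_v&:=\int_v^t\big(R_{v,r}\cdot\nabla\Phi(\hat\eta)+\sL\Phi(\eta_v)-\sL\Phi(\hat\eta)\big)\dif r,\\
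V^3_v&:=\int_v^t\big(\sL\Phi(\zeta_v)-\sL\Phi(\eta_v)\big)\dif r .
\end{align*}
By \eqref{Gau}, the first term on the right of \eqref{Dec} is bounded by $C\sqrt\tau Z_s$.

{\bf (Step 2)} Let $U_v:=\int_v^t\Phi_{v,r}\dif r$. By \eqref{Gau},
$$
\|\nabla^2U_v-\nabla^2u(v,\cdot;a_v)\|_\infty\lesssim\cE_v:=\int_v^t|A_{v,r}-\theta a_v|\,\theta^{-2}\dif r .
$$
Fix $w\in[s,v)$. We always have $|A_{v,r}-\theta a_v|\lesssim\theta$. If $\theta\le v-w$, then \eqref{Reg} gives $(\mE_w|A_{v,r}-\theta a_v|^2)^{1/2}\lesssim\theta^{3/2}$. Hence
$$
(\mE_w\cE_v^2)^{1/2}\lesssim1+\ln\frac\tau{v-w},
$$
and so $[\cE^2]_J\lesssim\tau$. Let $G$ and $c$ be as in Lemma \ref{Heat}. By Lemma \ref{Kry} applied to $G^2$,
\begin{align}\label{Lam}
\Lambda_v:=1+\cE_v+G(v,\zeta_v)+G(v,\eta_v)\quad\text{satisfies}\quad[\Lambda^2]_J\lesssim\tau .
\end{align}
Since \eqref{G1} holds for all $a\in\cA$ simultaneously, we may use it with $a=a_v$. Thus
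\begin{align}\label{UU}
|\nabla U_v(\zeta_v)-\nabla U_v(\eta_v)|\lesssim Z_v\Lambda_v,\qquad|\nabla^2U_v(\eta_v)|\lesssim\Lambda_v .
\end{align}

{\bf (Step 3)} By \eqref{UU} and \eqref{Gau},
\begin{align*}
|V^0_v|&\lesssim Z_v\Lambda_v+\int_v^t\big(\theta^{-1}|\Delta_{v,r}|+\theta^{-\frac12}|\sigma_v-\tilde\sigma_v|\big)\dif r\\
&\lesssim Z_v\Lambda_v+\sqrt\tau\big(\Gamma_v+|\sigma_v-\tilde\sigma_v|\big).
\end{align*}
We use the Burkholder--Davis--Gundy (BDG) inequality, then \eqref{Gar} with exponent $p/2$, $H=Z^2$ and $\psi=\Lambda^2$. With \eqref{Gam} and \eqref{Lam} this yields
\begin{align}\label{E0}
\Big\|\int_JV^0_v\dif W_v\Big\|_p\lesssim\sqrt\tau\|Z_t\|_p+\tau\Big(\cN+\sup_{v\in J}\|\sigma_v-\tilde\sigma_v\|_p\Big).
\end{align}
Since $|\nabla^2\Phi(\hat\eta)-\nabla^2\Phi(\eta_v)|\lesssim\theta^{-3/2}|\Delta_{v,r}|\lesssim\theta^{-1/2}$, estimate \eqref{UU} gives
$$
|V^1_v|\lesssim|\sigma_v-\tilde\sigma_v|\Lambda_v .
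$$
The segment from $\eta_v$ to $\hat\eta$ has length at most $K\sqrt\theta$. So by \eqref{c1}, \eqref{c2} and the Cauchy--Schwarz inequality,
$$
|V^2_v|\lesssim\int_v^t\big(|R_{v,r}|+\theta^{-1}|\Delta_{v,r}|\big)\frac{c_{v,r}(\eta_v)}{\sqrt\theta}\dif r\le\Gamma_v\Lambda_v .
$$
Therefore \eqref{Fef} implies
\begin{align}\label{E12}
\Big\|\int_J(V^1_v+V^2_v)\dif v\Big\|_p\lesssim\tau\Big(\cN+\sup_{v\in J}\|\sigma_v-\tilde\sigma_v\|_p\Big).
\end{align}

{\bf (Step 4)} We split the integral defining $V^3_v$ at $\theta_0:=e^{-pL}$. Since $a$ is bounded, \eqref{Reg} gives $\|\alpha_{v,r}\|_p\lesssim\theta^{1/p}$. By \eqref{Gau}, the part with $\theta\le\theta_0$ has $L^p$ norm at most
$$
C\int_0^{\theta_0}\big(\theta^{-\frac12}+\theta^{\frac1p-1}\big)\dif\theta\lesssim e^{-L}.
$$
By \eqref{c3}, the remaining part is bounded by $CZ_v\Psi_v$, where
$$
\Psi_v:=\int_v^t1_{\{\theta>\theta_0\}}\frac{\sqrt\theta+|\alpha_{v,r}|}{\theta}\cdot\frac{c_{v,r}(\zeta_v)+c_{v,r}(\eta_v)}{\sqrt\theta}\dif r .
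$$
Fix $w\in[s,v)$. For $\theta>v-w$ we use only that $\alpha$ and $c$ are bounded. For $\theta\le v-w$ we use the Cauchy--Schwarz inequality and \eqref{c2}. We obtain
$$
\Psi_v\lesssim(v-w)^{-\frac12}+\Lambda_v\Theta_{w,v},\qquad\Theta_{w,v}^2:=\int_v^t1_{\{\theta_0<\theta\le v-w\}}\frac{\theta+|\alpha_{v,r}|^2}{\theta^2}\dif r .
$$
By \eqref{Reg}, $\mE_w\Theta_{w,v}^2\lesssim\ln\theta_0^{-1}\lesssim L$. Together with \eqref{Lam}, this shows that $[\Psi]_J\lesssim\sqrt\tau+\tau\sqrt L$. Now \eqref{Gar} gives
\begin{align}\label{E3}
\Big\|\int_JV^3_v\dif v\Big\|_p\lesssim(\sqrt\tau+\tau\sqrt L)\|Z_t\|_p+\tau e^{-L}.
\end{align}
Substituting \eqref{E0}, \eqref{E12} and \eqref{E3} into \eqref{Dec} finishes the proof.
\end{proof}

\subsection{Mollification and time discretization}

\begin{lemma}\label{Mol}
Let $p\ge2$, and let $\zeta$ be admissible with $\|a_v-a_w\|_p\le K|v-w|^{1/2}$. For every Borel $f$ with $\|f\|_\infty\le1$ and every $\eps>0$,
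$$
\Big\|\int_J(f_r-P_{\eps^2}f_r)(\zeta_r)\dif r\Big\|_p\lesssim\eps\sqrt\tau .
$$
\end{lemma}
\begin{proof}
Let $\Phi_{v,r}:=P^{A_{v,r}}(f_r-P_{\eps^2}f_r)$. By \eqref{Gau}, $\|\nabla^l\Phi_{v,r}\|_\infty\lesssim\theta^{-l/2}(1\wedge\frac{\eps^2}\theta)$. By \eqref{IF}, the integral in the statement equals
$$
\int_J\Phi_{s,r}(\zeta_s)\dif r+\int_J\Big(\int_v^t\nabla\Phi_{v,r}(\zeta_v)\dif r\Big)\cdot\dif\zeta_v+\int_J\int_v^t\alpha_{v,r}:\nabla^2\Phi_{v,r}(\zeta_v)\dif r\dif v .
$$
The first term is at most $C\int_0^\tau\eps\theta^{-1/2}\dif\theta\lesssim\eps\sqrt\tau$ in absolute value. In each of the other two terms, the inner integral has $L^p$ norm at most $C\int_0^\infty\theta^{-1/2}(1\wedge\frac{\eps^2}\theta)\dif\theta\lesssim\eps$. The BDG inequality concludes the proof.
\end{proof}

The next lemma extends the quadrature estimates of \cite{DG,LL,CHR} to processes that are not Markov.

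\begin{lemma}\label{Quad}
Let $p\ge2$ and $h\in(0,\frac12]$, and let $\zeta$ be admissible on $[0,T]$ with $\|a_v-a_w\|_p\le K|\pi_h(v)-\pi_h(w)|^{1/2}$. For every Borel $f$ with $\|f\|_\infty\le1$,
$$
\Big\|\int_J\big(f_r(\zeta_r)-f_r(\zeta_{\pi_h(r)})\big)\dif r\Big\|_p\lesssim\sqrt{h\tau}\,\ln h^{-1}.
$$
\end{lemma}
\begin{proof}
A subinterval of $J$ of length at most $h$ contributes at most $2\sqrt{h\tau}$. We may thus assume that $s,t\in h\mZ$, and integrate only over $r\in[s+h,t]$. Put
$$
r':=\pi_h(r),\qquad r'':=r'-h\ge s,\qquad F_r:=f_r(\zeta_r)-f_r(\zeta_{r'}).
$$
The integral of $F_r-\mE_{r''}F_r$ over $[jh,(j+1)h)$ is bounded by $4h$, is $\sF_{(j+1)h}$-measurable, and is centred given $\sF_{(j-1)h}$. Applying Burkholder's inequality to even and odd $j$ separately, we see that the sum of these integrals has $L^p$ norm at most $C\sqrt{h\tau}$.

It remains to treat $\mE_{r''}F_r$. For $\varrho\in\{r,r'\}$ let $\Phi^\varrho_v:=P^{A_{v,\varrho}}f_r$, and let $\Xi_v:=\Phi^r_v-\Phi^{r'}_v$. By \eqref{IF} on $[r'',\varrho]$, we have $\mE_{r''}F_r=\Xi_{r''}(\zeta_{r''})+\cR_r$, where
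$$
\|\cR_r\|_p\lesssim\sum_{\varrho\in\{r,r'\}}\int_{r''}^\varrho\Big(\frac1{\sqrt{\varrho-v}}+\frac{\|\alpha_{v,\varrho}\|_p}{\varrho-v}\Big)\dif v .
$$
In this range $\|\alpha_{v,\varrho}\|_p\lesssim\sqrt h$. Moreover, $\alpha_{v,\varrho}=0$ when $0<\varrho-v<(r-r')/2$, because then $v$ and $2v-\varrho$ lie in the same cell of the grid. So $\|\cR_r\|_p\lesssim\sqrt h\,(1+\ln\frac h{r-r'})$, and the integral of this bound in $r$ is at most $C\sqrt h\,\tau$.

For $v\le r''$ we have $h\le r'-v\le\theta\le2(r'-v)$. Hence, by \eqref{Gau} and the assumption on $a$,
$$
\|\nabla^l\Xi_v\|_\infty\lesssim h\theta^{-1-\frac l2},\qquad\|\alpha_{v,r}\|_p\lesssim\sqrt\theta,\qquad\|\alpha_{v,r}-\alpha_{v,r'}\|_p\lesssim\sqrt h .
$$
By \eqref{IF} on $[s,r'']$,
\begin{align*}
\Xi_{r''}(\zeta_{r''})={}&\Xi_s(\zeta_s)+\int_s^{r''}\nabla\Xi_v(\zeta_v)\cdot\dif\zeta_v\\
&+\int_s^{r''}\Big(\alpha_{v,r}:\nabla^2\Xi_v+(\alpha_{v,r}-\alpha_{v,r'}):\nabla^2\Phi^{r'}_v\Big)(\zeta_v)\dif v .
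\end{align*}
We integrate this in $r$. The first term is bounded by $C\sqrt{h/(r-s)}$ and contributes $C\sqrt{h\tau}$. After exchanging the integrals, the second term becomes an integral against $\dif\zeta_v$ with integrand bounded by $C\int_h^\infty h\theta^{-3/2}\dif\theta\lesssim\sqrt h$. So it also contributes $C\sqrt{h\tau}$. For each $r$, the last term has $L^p$ norm at most
$$
C\int_h^T\big(h\theta^{-\frac32}+\sqrt h\,\theta^{-1}\big)\dif\theta\lesssim\sqrt h\ln h^{-1}.
$$
Since $\tau\lesssim\sqrt\tau$, the lemma follows.
\end{proof}

\section{Dimension-free stability}\label{S4}
From now on we assume {\bf (H$_b$)}, {\bf (H$^1_\sigma$)} and {\bf (H$^2_\sigma$)}. Let $X$ be a solution of \eqref{SDE}, and let
$$
\dif Y^i_t=\tilde\beta^i_t\dif t+\tilde\sigma^i_t\dif W_t,\quad i\in I,
$$
be It\^o processes such that $|\tilde\beta^i|\le\kappa$ and $\tilde\sigma$ obeys the two bounds in {\bf (H$^1_\sigma$)}. Let $\rho_i\ge1$ be weights, put $\rho_S:=\max_{j\in S}\rho_j$, and assume that for some $\kappa_1$,
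\begin{align}\label{Wei}
\sum_{S\in\sS}\|b^i_S\|_\infty\rho_S\le\kappa_1\rho_i,\qquad\sum_{j\in I}\lambda_{ij}\rho_j^2\le\kappa_1^2\rho_i^2,\qquad i\in I .
\end{align}
The choice $\rho\equiv1$, $\kappa_1=\kappa$ is always possible. Other weights are needed only for \eqref{FV}.

\begin{theorem}\label{Stab}
Let $p\ge4$ and $\eps>0$. Suppose that for all $i\in I$ and $0\le s\le t\le T$,
\begin{align}\label{Res}
\begin{gathered}
\|Y^i_0-\xi^i\|_p\le\eps\rho_i,\qquad\|\tilde\sigma^i_t-\sigma^i(t,Y)\|_p\le\eps\rho_i,\\
\Big\|\int_s^t\big(\tilde\beta^i_r-b^i(r,Y_r)\big)\dif r\Big\|_p\le\eps\rho_i\sqrt{t-s}.
\end{gathered}
\end{align}
Then there is $C=C(m,\kappa,\kappa_1,T,p)$ such that for all $i\in I$,
$$
\Big\|\sup_{t\le T}|X^i_t-Y^i_t|\Big\|_p\le C\rho_i\,\eps\exp\big(C\sqrt{|\ln\eps|}\big).
$$
\end{theorem}
\begin{proof}
All constants depend only on $m,\kappa,\kappa_1,T,p$. Define
$$
z(t):=\eps+\sup_{i\in I}\rho_i^{-1}\Big\|\sup_{r\le t}|X^i_r-Y^i_r|\Big\|_p,\qquad D^i_t:=\int_0^t\big(b^i(r,X_r)-\tilde\beta^i_r\big)\dif r .
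$$
The coefficients are bounded, so $z(T)\le2\eps+C<\infty$. In particular we may assume $\eps\le1$. Let $L:=1+\ln\eps^{-1}$.

{\bf (Step 1)} Fix $t_1\le T$, write $z:=z(t_1)$, and set
$$
\varpi(\theta):=\sup_{i\in I}\ \sup_{s\le t\le t_1,\ t-s\le\theta}\rho_i^{-1}\|D^i_t-D^i_s\|_p,\qquad\cN(\tau)^2:=\int_0^\tau\frac{\varpi(\theta)^2}{\theta^2}\dif\theta .
$$
Note that $\varpi(\theta)\le2\kappa\theta$, so $\cN$ is finite. We claim that
\begin{align}\label{Mod}
\varpi(\tau)\lesssim(\sqrt\tau+\tau\sqrt L)\,z,\quad\tau\le1 .
\end{align}
By {\bf (H$^2_\sigma$)}, Minkowski's inequality, \eqref{Wei} and \eqref{Res},
\begin{align}\label{Sig}
\|\sigma^i(t,X)-\tilde\sigma^i_t\|_p\lesssim\rho_iz,\quad t\le t_1 .
\end{align}
Also, for $w\le v$,
$$
\mE_w|\sigma^i(v,X)-\sigma^i(w,X)|^2\le\kappa^2\Big(v-w+\sum_j\lambda_{ij}\mE_w\sup_{w\le r\le v}|X^j_r-X^j_w|^2\Big)\lesssim v-w .
$$
Hence, for every $S\in\sS$, the pair $(\zeta,\eta)=(X^S,Y^S)$ satisfies the assumptions of Proposition \ref{Key}, with $n\le m$ and $K=K(m,\kappa,T)$. Since $e^{-L}\le\eps\le z$, we get for $s\le t\le t_1$ with $t-s\le\tau\le1$,
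$$
\Big\|\int_s^t\big(b^i_S(r,X^S_r)-b^i_S(r,Y^S_r)\big)\dif r\Big\|_p\lesssim\|b^i_S\|_\infty\rho_S\Big((\sqrt\tau+\tau\sqrt L)z+\tau\cN(\tau)\Big).
$$
Summing over $S$ and using \eqref{Wei} and \eqref{Res}, we arrive at
\begin{align}\label{Loop}
\varpi(\tau)\lesssim(\sqrt\tau+\tau\sqrt L)z+\tau\cN(\tau).
\end{align}
In the definition of $\cN$ we use $\varpi(\theta)\le2\kappa\theta$ for $\theta\le\eps^2$, and \eqref{Loop} for $\theta>\eps^2$. Thus, for $\tau\le1$,
$$
\cN(\tau)^2\lesssim\eps^2+z^2\int_{\eps^2}^1\Big(\frac1\theta+L\Big)\dif\theta+\int_0^\tau\cN(\theta)^2\dif\theta\lesssim Lz^2+\int_0^\tau\cN(\theta)^2\dif\theta .
$$
Gronwall's lemma gives $\cN(1)\lesssim\sqrt L\,z$, and \eqref{Mod} follows from \eqref{Loop}.

{\bf (Step 2)} Let $0\le t_0<t_1$ with $\tau:=t_1-t_0\le1$. By \eqref{Mod},
$$
\|D^i_t-D^i_s\|_p\lesssim\rho_i(1+\sqrt{\tau L})\,z(t_1)|t-s|^{1/2},\quad s,t\in[t_0,t_1].
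$$
Since $p>2$, Kolmogorov's chaining argument gives
$$
\Big\|\sup_{t_0\le t\le t_1}|D^i_t-D^i_{t_0}|\Big\|_p\lesssim\rho_i(\sqrt\tau+\tau\sqrt L)\,z(t_1).
$$
By the BDG inequality and \eqref{Sig}, the martingale part of $X^i-Y^i$ obeys the same bound. So there is $C_1\ge1$ with
$$
z(t_1)\le z(t_0)+C_1(\sqrt\tau+\tau\sqrt L)\,z(t_1).
$$
If $\tau\le\tau_*:=(16C_1^2\sqrt L)^{-1}$, this yields $z(t_1)\le2z(t_0)$. As $z(0)\le2\eps$, we conclude that $z(T)\le2^{2+T/\tau_*}\eps$, which is the assertion.
\end{proof}

\section{Proofs of Theorems \ref{Main1}, \ref{Main2} and Corollary \ref{Main3}}\label{S5}
In this section $\rho\equiv1$, and it suffices to consider $p\ge4$. When \eqref{Res} holds, we say that $Y$ solves the system with defect $\eps$.

\begin{proof}[Proof of Theorem \ref{Main1}]
A second solution on the same basis solves \eqref{SDE} with defect $\eps$ for every $\eps>0$. Letting $\eps\to0$ in Theorem \ref{Stab} proves pathwise uniqueness.

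For existence, let $b^{i,\eps}:=\sum_SP_{\eps^2}b^i_S$, where each term is mollified in its own variables $x^S$. This drift satisfies {\bf (H$_b$)} with the same constants, and
$$
|b^{i,\eps}(t,x)-b^{i,\eps}(t,y)|\le C\eps^{-1}\sum_S\|b^i_S\|_\infty|x^S-y^S| .
$$
Picard iteration for $X-\xi$, in the norm $\sup_i\|\sup_{t\le T}|\cdot|\|_p$, gives a strong solution $X^\eps$ of the system with drift $b^\eps$. By {\bf (H$^1_\sigma$)}, {\bf (H$^2_\sigma$)} and the BDG inequality, Lemma \ref{Mol} applies to every block $X^{\eps,S}$, with a constant $K$ independent of $\eps$ and $S$. Summing over $S$, we get for all $\eps,\eps'>0$,
\begin{align}\label{Cau}
\Big\|\int_s^t(b^{i,\eps}-b^{i,\eps'})(r,X^\eps_r)\dif r\Big\|_p\le C(\eps+\eps')\sqrt{t-s}.
\end{align}
So $X^\eps$ solves the system with drift $b^{\eps'}$ with defect $C(\eps+\eps')$. By Theorem \ref{Stab}, $X^\eps-\xi$ is Cauchy in the above norm as $\eps\to0$. Call the limit $X-\xi$.

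By {\bf (H$^2_\sigma$)} the stochastic integrals converge. Hence
$$
X^i_t=\xi^i+Q^i_t+\int_0^t\sigma^i(r,X)\dif W_r,\qquad Q^i_t=\lim_{\eps\to0}\int_0^tb^{i,\eps}(r,X^\eps_r)\dif r,
$$
and $Q^i$ is adapted and $\kappa$-Lipschitz. Therefore Lemma \ref{Mol} applies to the blocks of $X$ too. Together with \eqref{Cau}, it gives
\begin{align*}
&\Big\|\int_0^t\big(b^{i,\eps}(r,X^\eps_r)-b^i(r,X_r)\big)\dif r\Big\|_p\\
&\qquad\le C(\eps+\eps')+\int_0^t\|b^{i,\eps'}(r,X^\eps_r)-b^{i,\eps'}(r,X_r)\|_p\dif r .
\end{align*}
Letting $\eps\to0$ and then $\eps'\to0$ shows that $Q^i_t=\int_0^tb^i(r,X_r)\dif r$. So $X$ is a solution. Each $X^\eps$ is adapted to the augmented filtration of $(\xi,W)$ and has a law determined by that of $\xi$. Both properties pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
By {\bf (H$^2_\sigma$)} and the BDG inequality,
$$
\|\sigma^i(v,X^h)-\sigma^i(w,X^h)\|_p\le C|v-w|^{1/2}.
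$$
Hence $\|\sigma^i(\pi_h(t),X^h)-\sigma^i(t,X^h)\|_p\le C\sqrt h$, and each block $X^{h,S}$ satisfies the assumptions of Lemma \ref{Quad}. We apply that lemma to each $b^i_S$ and sum over $S$. It follows that $X^h$ solves \eqref{SDE} with defect $C\sqrt h\ln h^{-1}$. Theorem \ref{Stab} gives the result, after the logarithm is absorbed into the exponential.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Main3}]
The particle system has the form \eqref{SDE} with $I=\{1,\dots,N\}\times\{1,\dots,d\}$. Each set in $\sS$ consists of the coordinates of one or two particles, so $m=2d$. The three assumptions hold with $\kappa$ independent of $N$. The lower bound in {\bf (H$^1_\sigma$)} comes from the independent noises $W^i$.

Let $\hat b^\eps:=P_{\eps^2}\hat b$ for $\eps\in(0,1]$ and $\hat b^0:=\hat b$. Let $\bar X^\eps$ be any strong solution of \eqref{MV} with kernel $\hat b^\eps$. For $\eps>0$ one exists by Picard iteration, since the coefficients are bounded and Lipschitz. Let $\bar X^{\eps,i}$ be the same functional of $(\xi^i,W^i,B)$. Given $B$, these processes are independent and identically distributed, with marginals $\mu^\eps_t$. Conditioning on $(\xi^i,W^i,B)$ and using the Marcinkiewicz--Zygmund inequality, we find for bounded Borel $g$ that
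$$
\Big\|\frac1N\sum_{j=1}^Ng(\bar X^{\eps,i}_t,\bar X^{\eps,j}_t)-\int g(\bar X^{\eps,i}_t,y)\mu^\eps_t(\dif y)\Big\|_p\le C\|g\|_\infty N^{-1/2}.
$$
We use this for $g=\psi$ and $g=\hat b^\eps(t,\cdot)$. To replace $\hat b^\eps$ by $\hat b$, we apply Lemma \ref{Mol} to the pairs $(\bar X^{\eps,i},\bar X^{\eps,j})$ with $j\ne i$. Their diffusion matrices are $\frac12$-H\"older in $L^p$ because $F$ and $\psi$ are Lipschitz. The term $j=i$ is of order $1/N$. Thus $(\bar X^{\eps,i})_{i\le N}$ solves the particle system with defect $C(N^{-1/2}+\eps)$. By Theorem \ref{Stab}, for $\delta\in(0,\frac12)$,
\begin{align}\label{PoC}
\Big\|\sup_{t\le T}|\bar X^\eps_t-X^{N,1}_t|\Big\|_p\le C(N^{-1/2}+\eps)^{1-2\delta}.
\end{align}

Using \eqref{PoC} for two values of $\eps$ and letting $N\to\infty$, we see that $\bar X^\eps$ converges as $\eps\to0$ to a process $X$ adapted to $(\xi,W,B)$. The diffusion coefficients converge as well, since $F$ and $\psi$ are Lipschitz. Let $X^i$ be the limit of $\bar X^{\eps,i}$. The last part of the proof of Theorem \ref{Main1}, applied to the first two copies, gives
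$$
\int_0^t\hat b^\eps(r,\bar X^{\eps,1}_r,\bar X^{\eps,2}_r)\dif r\to\int_0^t\hat b(r,X^1_r,X^2_r)\dif r\quad\text{in }L^p(\Omega).
$$
Taking conditional expectations given $(\xi^1,W^1,B)$ identifies the drift of $X$, so $X$ solves \eqref{MV}. By \eqref{PoC} with $\eps=0$, every strong solution is the limit of $X^{N,1}$, which proves uniqueness. The error bound follows from \eqref{PoC} with $\eps=0$ and Theorem \ref{Main2}.
\end{proof}

\appendix
\section{}
We verify the claims made in Examples \ref{Ex1} and \ref{Ex2}.

\begin{proof}[Proof of \eqref{FV}]
Take $\rho_i:=e^{2|i|}$ and $\lambda_{ij}=0$. Then \eqref{Wei} holds with $\kappa_1=e^2\kappa$. The process $X^{(R)}$ satisfies the $i$-th equation exactly when $|i|\le R$. When $|i|>R$, its drift is wrong by at most $\kappa\le\kappa e^{-2R}\rho_i$. So \eqref{Res} holds with $\eps=\kappa\sqrt Te^{-2R}$, and Theorem \ref{Stab} at the site $0$ gives \eqref{FV}.
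\end{proof}

\begin{proof}[Proof of \eqref{NU}]
The processes $B^k:=4^{-k}\sum_{i\in I_k}W^i$ are standard Brownian motions. The averages $M^k$ of a solution over $I_k$ satisfy
\begin{align}\label{Lay}
M^k_t=\int_0^t\phi(M^{k+1}_r)\dif r+4^{-k}B^k_t,\quad k\ge1 .
\end{align}
Conversely, an adapted solution of \eqref{Lay} defines a solution $X$ of the system with these averages.

For $N\ge1$ put $M^{N,N}_t:=t+4^{-N}B^N_t$, and define $M^{k,N}$ for $k<N$ by \eqref{Lay}. Since $\phi$ is nondecreasing and $\phi\le1$, the process $M^{k,N}$ decreases in $N$. Since $\phi$ is right continuous, the limits $M^k$ solve \eqref{Lay}. Let
$$
\gamma_k:=4^{-k}\sup_{t\le T}|B^k_t|,\qquad t_k:=\sum_{j\ge k}2^{j-k}\gamma_j=\gamma_k+2t_{k+1},
$$
so that $\mE t_k\le C4^{-k}$. If $M^{k+1,N}_r\ge r-t_{k+1}$ for all $r$, then $\phi(M^{k+1,N}_r)=1$ for $r\ge t_{k+1}$, and hence
$$
M^{k,N}_t\ge t-2t_{k+1}-\gamma_k=t-t_k .
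$$
By downward induction and passage to the limit, $\mE M^k_T\ge T-C4^{-k}>0$ for large $k$.

Each $M^k$ is a multiple of a Brownian motion plus a bounded drift, so it spends zero time at $0$. As $\phi$ is odd away from $0$, the pair $(-X,-W)$ is another weak solution started from $0$. Its averages have negative mean at time $T$ for large $k$. The two solutions therefore have different laws.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGS} Anzeletti L., Butkovsky O., Gerencs\'er M. and Shaposhnikov A., Uniqueness for stochastic differential equations in Hilbert spaces with irregular drift. {\em arXiv:2512.25003}.

\bibitem{ABLM} Athreya S., Butkovsky O., L\^e K. and Mytnik L., Well-posedness of stochastic heat equation with distributional drift and skew stochastic heat equation. {\em Comm. Pure Appl. Math.} {\bf77} (2024), 2708--2777.

\bibitem{Ba} Bachmann S., Well-posedness and stability for a class of stochastic delay differential equations with singular drift. {\em Stoch. Dyn.} {\bf18} (2018), 1850019.

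\bibitem{BJ} Bencheikh O. and Jourdain B., Weak and strong error analysis for mean-field rank based particle approximations of one dimensional viscous scalar conservation law. {\em arXiv:1910.11237}.

\bibitem{CHR} Cheng M., Hao Z. and R\"ockner M., Strong and weak convergence for averaging principle of DDSDE with singular drift. {\em arXiv preprint} (July 2022).

\bibitem{DPR} Dai Pra P. and Roelly S., An existence result for infinite-dimensional Brownian diffusions with non-regular and non-Markovian drift. {\em Markov Process. Related Fields} {\bf10} (2004), 113--136.

\bibitem{DFPR} Da Prato G., Flandoli F., Priola E. and R\"ockner M., Strong uniqueness for stochastic evolution equations in Hilbert spaces perturbed by a bounded measurable drift. {\em Ann. Probab.} {\bf41} (2013), 3306--3344.

\bibitem{DG} Dareiotis K. and Gerencs\'er M., On the regularisation of the noise for the Euler--Maruyama scheme with irregular drift. {\em Electron. J. Probab.} {\bf25} (2020), 1--18.

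\bibitem{DGL} Dareiotis K., Gerencs\'er M. and L\^e K., Quantifying a convergence theorem of Gy\"ongy and Krylov. {\em arXiv:2101.12185}.

\bibitem{Da} Davie A. M., Uniqueness of solutions of stochastic differential equations. {\em Int. Math. Res. Not.} (2007), Art. ID rnm124.

\bibitem{DR17} Dereudre D. and Roelly S., Path-dependent infinite-dimensional SDE with non-regular drift: an existence result. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf53} (2017), 641--657.

\bibitem{DR78} Doss H. and Royer G., Processus de diffusion associ\'e aux mesures de Gibbs sur $\mR^{\mZ^d}$. {\em Z. Wahrsch. Verw. Gebiete} {\bf46} (1978), 107--124.

\bibitem{FP} Fournier N. and Printems J., Absolute continuity for some one-dimensional processes. {\em Bernoulli} {\bf16} (2010), 343--360.

\bibitem{Gr} Grafakos L., {\em Classical Fourier Analysis.} Third edition, Springer, New York, 2014.

\bibitem{HSS} Hammersley W., \v{S}i\v{s}ka D. and Szpruch \L., Weak existence and uniqueness for McKean--Vlasov SDEs with common noise. {\em arXiv:1908.00955}.

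\bibitem{HRZ} Hao Z., R\"ockner M. and Zhang X., Strong convergence of propagation of chaos for McKean--Vlasov SDEs with singular interactions. {\em arXiv:2204.07952}.

\bibitem{HCR} Hess-Childs E. and Rowan K., Sharp pathwise nonuniqueness for additive SDEs. {\em arXiv:2604.23883}.

\bibitem{Kr80} Krylov N. V., {\em Controlled Diffusion Processes.} Springer, New York, 1980.

\bibitem{Kr94} Krylov N. V., A generalization of the Littlewood--Paley inequality and some other results related to stochastic partial differential equations. {\em Ulam Quart.} {\bf2} (1994), 16--26.

\bibitem{Kr08} Krylov N. V., {\em Lectures on Elliptic and Parabolic Equations in Sobolev Spaces.} Amer. Math. Soc., Providence, 2008.

\bibitem{KR} Krylov N. V. and R\"ockner M., Strong solutions of stochastic equations with singular time dependent drift. {\em Probab. Theory Related Fields} {\bf131} (2005), 154--196.

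\bibitem{Le} L\^e K., A stochastic sewing lemma and applications. {\em Electron. J. Probab.} {\bf25} (2020), Paper No. 38.

\bibitem{LL} L\^e K. and Ling C., Taming singular stochastic differential equations: A numerical method. {\em arXiv:2110.01343}.

\bibitem{LRS} Leobacher G., Reisinger C. and Stockinger W., Well-posedness and numerical schemes for one-dimensional McKean--Vlasov equations and interacting particle systems with discontinuous drift. {\em arXiv:2006.14892}.

\bibitem{SS} Shiga T. and Shimizu A., Infinite dimensional stochastic differential equations and their applications. {\em J. Math. Kyoto Univ.} {\bf20} (1980), 395--416.

\bibitem{Ve} Veretennikov A. Yu., On strong solutions and explicit formulas for solutions of stochastic integral equations. {\em Math. USSR-Sb.} {\bf39} (1981), 387--403.

\bibitem{XXZZ} Xia P., Xie L., Zhang X. and Zhao G., $L^q(L^p)$-theory of stochastic differential equations. {\em Stochastic Process. Appl.} {\bf130} (2020), 5188--5211.

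\bibitem{Zh} Zhang X., A discretized version of Krylov's estimate and its applications. {\em arXiv:1909.09976}.

\bibitem{Zhao} Zhao G., SDEs with random and irregular coefficients. {\em arXiv:2003.04436}.

\bibitem{Zv} Zvonkin A. K., A transformation of the phase space of a diffusion process that removes the drift. {\em Mat. Sb. (N.S.)} {\bf93(135)} (1974), 129--149.

\end{thebibliography}
\end{document}
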